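\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PiTwo}{\mathsf{\Pi}_2^{\mathsf p}}
\begin{document}

\title{Exact Conditions for Surplus Extraction\\ under Uncertainty}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines when a designer can extract all surplus from an agent whose types hold sets of beliefs. Lopomo, Rigotti, and Shannon gave sufficient conditions for five notions of extraction in this problem, and a much weaker necessary condition for three of them. We characterize all five exactly. For full, maxmin, and maximal extraction the characterizations are simple statements about convex hulls. For weak and optimal extraction they involve alternating quantifiers, and we show that this is unavoidable unless $\mathsf{NP}=\mathsf{coNP}$: both problems are hard for the second level of the polynomial hierarchy. With at least three states, weak convex independence is nonetheless necessary for weak extraction outside a nowhere dense set. We also settle the topological genericity of each notion for all numbers of types and states.
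\end{abstract}

\section{Introduction}

This paper asks exactly which beliefs permit full surplus extraction when beliefs are uncertain. If each type has one belief, the answer is due to Cr\'emer and McLean (1988): all rents can be extracted, whatever they are, if and only if no type's belief is a mixture of the beliefs of other types. Lopomo, Rigotti, and Shannon (2022a), henceforth LRS, give each type a closed convex set of beliefs. Extraction can then be defined in several ways, depending on which beliefs must justify a type's choice. LRS show that a set-valued form of convex independence is sufficient for full, optimal, and maxmin extraction, and that these three fail if the beliefs of one type contain those of all the others. They also show that weak convex independence is sufficient for weak and maximal extraction.

These results leave many cases undecided. For example, in the $\varepsilon$-contamination model with $\varepsilon<1$, the necessary condition of LRS excludes extraction only when all types have identical beliefs. We give a necessary and sufficient condition for each of the five notions. The table summarizes the results. Its last column gives the complexity of deciding extraction when belief sets are polytopes.

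\begin{center}
\small
\begin{tabular}{l p{7.4cm} l}
\hline
Notion & Exact condition & Complexity\\
\hline
Full & Each belief set misses the convex hull of the others (Theorem 1) & Polynomial\\
Maxmin & Each belief set misses the convex hull of some selection from the others (Theorem 1) & $\mathsf{NP}$-complete\\
Maximal & No belief set lies within the convex hull of the other singleton belief sets (Theorem 1) & Polynomial\\
Weak & Ordered convex independence (Theorem 2) & $\PiTwo$-hard\\
Optimal & Gains from deviations are bounded by their detectability; for polytopes, beliefs are balanced (Theorem 4) & $\PiTwo$-complete\\
\hline
\end{tabular}
\end{center}

The first line adds an elementary converse to the theorem of LRS. In every other line their sufficient condition is not necessary. The difference is largest for maximal extraction, which holds whenever every type has at least two beliefs, however the sets are placed. For weak extraction the difference is small: with at least three states, weak extraction implies weak convex independence after an arbitrarily small contamination of beliefs (Theorem 3).

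It is natural to hope that weak and optimal extraction also admit tests as simple as convex independence. Theorem 5 shows that they do not. Unless $\mathsf{NP}=\mathsf{coNP}$, neither the possibility nor the impossibility of extraction can always be certified in polynomial time. For optimal extraction this is true even when the designer is confined to one contract.

Our work is related to several other papers on extraction. Lopomo, Rigotti, and Shannon (2021) extend the sufficiency of set-valued independence to virtual extraction with a continuum of types, in the spirit of McAfee and Reny (1992). Theorem 7 gives an exact condition of this kind, with no continuity assumption on beliefs. Our use of duality and undetectable deviations follows Rahman (2012) and Lopomo, Rigotti, and Shannon (2022b). For single beliefs, Albert, Conitzer, and Lopomo (2016) relate extraction of given rents to interpolation by a convex function, an idea we use in Lemma 2. Renou (2015) studies rent extraction under ambiguity aversion in an unpublished paper that we have not been able to consult; the maxmin part of Theorem 1 may overlap with it.

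The complexity results also have antecedents. Weak convex independence is a strict version of the convex transversal problem, which Arkin et al.\ (2014) show is $\mathsf{NP}$-hard. Our argument for optimal extraction passes through the surjectivity of a piecewise linear map. Myrisiotis (2026) proves that surjectivity is $\PiTwo$-complete for ReLU networks, as suggested by Froese, Grillo, and Skutella (2025). We need maps whose coordinates are support functions of explicitly listed polytopes, and we give a direct reduction.

Section 2 contains definitions and two lemmas, and section 3 illustrates the results in the leading example of LRS. Section 4 gives the characterizations. Sections 5 and 6 treat complexity and genericity, and section 7 considers infinite type and state spaces.

\section{Set-up and Preliminaries}

\subsection{Set-up and Extraction Notions}

We use the model of LRS. The set of types $T$ and the set of states $S$ are finite, each with at least two elements. Type $t$ has a rent $v(t)\in\R$ and a nonempty, closed, convex set of beliefs $\Pi(t)\subseteq\Delta(S)$. A contract is a vector of payments in $\R^S$, and a menu assigns a contract $c(t)$ to each type. The worst-case cost of a contract $x$ to type $t$ is
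\[
h_t(x)=\max_{\pi\in\Pi(t)}\pi\cdot x .
\]
A \emph{selection} $p$ specifies a belief $p(t)\in\Pi(t)$ for each $t$. Type $t$ is \emph{precise} if $\Pi(t)$ is a singleton $\{\pi(t)\}$. A menu is \emph{incentive compatible} if $\pi\cdot c(t)\le\pi\cdot c(s)$ for all $s,t\in T$ and $\pi\in\Pi(t)$.

\begin{definition}
Given $v:T\to\R$, a menu achieves
\begin{enumerate}[(i)]
\item \emph{full extraction} if $h_t(c(t))=v(t)\le\pi\cdot c(s)$ for all $t$, $s\ne t$, and $\pi\in\Pi(t)$;
\item \emph{optimal extraction} if it is incentive compatible and $h_t(c(t))=v(t)$ for all $t$;
\item \emph{maxmin extraction} if $v(t)=h_t(c(t))\le h_t(c(s))$ for all $s,t$;
\item \emph{weak extraction} if there is a selection $p$ with $v(t)=p(t)\cdot c(t)\le p(t)\cdot c(s)$ for all $s,t$;
\item \emph{maximal extraction} if, for each $t$, $v(t)=\pi\cdot c(t)$ for some $\pi\in\Pi(t)$, and no mixture of the contracts is strictly cheaper than $c(t)$ under every belief in $\Pi(t)$.
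\end{enumerate}
A notion of extraction \emph{holds} if for every $v$ some menu achieves it.
\end{definition}

These are Definitions 1, 8, 14 (for maxmin utility), 2, and 9 of LRS, with shortened names. Directly from the definitions,
\begin{equation}\label{chain}
\text{full}\Rightarrow\text{optimal}\Rightarrow\text{maxmin},
\qquad
\text{optimal}\Rightarrow\text{weak}\Rightarrow\text{maximal}.
\end{equation}
Beliefs satisfy \emph{convex independence} if $\Pi(t)\cap\co(\cup_{s\ne t}\Pi(s))=\emptyset$ for each $t$. They satisfy \emph{weak convex independence} if some selection has $p(t)\notin\co\{p(s):s\ne t\}$ for each $t$. LRS prove that the first condition implies full extraction and the second implies weak extraction (their Theorems 2 and 1).

We write $u$ for the uniform belief and identify numbers with constant vectors. Interiors are taken in the affine hull of $\Delta(S)$, unmarked norms are Euclidean, and belief sets carry the Hausdorff metric. An incentive compatible menu has $\pi\cdot(c(t)-c(s))=0$ on $\Pi(t)\cap\Pi(s)$. Hence it consists of a single contract if all belief sets share an interior point (LRS, Theorem 4).

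\subsection{Two Lemmas}

The first lemma will take the place of the separating hyperplane theorem in two arguments.

\begin{lemma}
Let $K,A\subseteq\Delta(S)$ be disjoint and compact, with $K$ convex. There is a differentiable, strictly convex $g:\R^S\to\R$ that is negative on $K$ and positive on $A$.
\end{lemma}

\begin{proof}
If $K$ is empty, take $g(x)=\|x\|^2$. Otherwise $\dist(x,K)^2$ is convex and differentiable, and $g(x)=\dist(x,K)^2+\beta(\|x\|^2-2)$ works for small $\beta>0$.
\end{proof}

For the second lemma, fix $v$. Given a selection $p$ and $\pi\in\Delta(S)$, set
\[
\phi_p(\pi)=\max\Big\{\sum_s\mu_sv(s):\ \mu\in\Delta(T),\ \sum_s\mu_sp(s)=\pi\Big\},
\]
with $\max\emptyset=-\infty$.

\begin{lemma}
The following are equivalent.
\begin{enumerate}[(a)]
\item Some menu achieves weak extraction for $v$.
\item Some selection $p$ has $\phi_p(p(t))\le v(t)$ for all $t$.
\item Some selections $p,p'$ have $\phi_p(p'(t))\le v(t)$ for all $t$.
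\end{enumerate}
\end{lemma}

\begin{proof}
By linear programming duality, $\phi_p(\pi)\le w$ if and only if there is $z\in\R^S$ with $\pi\cdot z\le w$ and $p(s)\cdot z\ge v(s)$ for all $s$. Taking $z=c(t)$ shows that (a) implies (b), and (b) clearly implies (c).

Under (c), choose such a vector $z(t)$ for $\pi=p'(t)$ and $w=v(t)$, and let $f(\pi)=\min_s\pi\cdot z(s)$. Then $f(p'(t))\le v(t)\le f(p(t))$. Since $f$ is continuous and $\Pi(t)$ is convex, $f$ equals $v(t)$ at some belief in $\Pi(t)$. Let $c(t)$ be a vector $z(s)$ attaining the minimum at that belief. This menu achieves weak extraction.
\end{proof}

\section{Leading Example}

The $\varepsilon$-contamination model shows how far apart the notions can be. Fix reference beliefs $\pi(t)\in\Delta(S)$ and $\varepsilon\in(0,1)$, and let
\[
\Pi(t)=(1-\varepsilon)\pi(t)+\varepsilon\Delta(S).
\]
Let $\rho$ be the smallest value of $\frac12\|\pi(t)-q\|_1$ over $t\in T$ and $q\in\co\{\pi(s):s\ne t\}$. The reference beliefs are convex independent exactly when $\rho>0$. Parts of the following proposition draw on Theorem 1, proved in the next section.

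\begin{proposition}
In the $\varepsilon$-contamination model:
\begin{enumerate}[(i)]
\item Full extraction holds if and only if $\varepsilon<\rho/(1+\rho)$.
\item Maxmin extraction holds if and only if $\rho>0$.
\item Maximal extraction always holds.
\item If the reference beliefs are linearly independent, optimal extraction holds using a single contract, both for these belief sets and for all sufficiently close ones.
\end{enumerate}
\end{proposition}

\begin{proof}
Convex independence fails if and only if $(1-\varepsilon)(\pi(t)-q)\in\varepsilon(\Delta(S)-\Delta(S))$ for some $t$ and $q$ as above. The set $\Delta(S)-\Delta(S)$ consists of the vectors with sum zero and $\ell_1$ norm at most 2. Failure is therefore equivalent to $(1-\varepsilon)\rho\le\varepsilon$, and (i) follows from Theorem 1(i).

Since $h_t(x)=(1-\varepsilon)\pi(t)\cdot x+\varepsilon\max_ix_i$, condition \eqref{lowest} below reduces to convex independence of the reference beliefs, giving (ii). No type is precise, so Theorem 1(iii) gives (iii).

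For (iv), choose a linear map $L:\R^T\to\R^S$ with $(1-\varepsilon)\pi(t)\cdot Ly=y_t$. For belief sets sufficiently close to these, worst-case costs satisfy
\[
h'_t(Ly)=y_t+\varepsilon\max_i(Ly)_i+e_t(y),
\]
where $e$ is continuous and $\|e(y)\|\le\|y\|/2$. Given $v$, the map $y\mapsto v-e(y)$ sends the closed ball of radius $2\|v\|$ into itself, so it has a fixed point $y$ by Brouwer's theorem. The contract $c=Ly-\varepsilon\max_i(Ly)_i$ has $h'_t(c)=v(t)$ for all $t$.
\end{proof}

Thus full extraction always fails once $\varepsilon\ge1/2$, while optimal and maxmin extraction can survive for every $\varepsilon<1$.

\section{Surplus Extraction}

We now return to arbitrary belief sets, beginning with the three notions that have simple geometric characterizations.

\begin{theorem}
\begin{enumerate}[(i)]
\item Full extraction holds if and only if beliefs satisfy convex independence.
\item Maxmin extraction holds if and only if for each $t$ there is a selection $p$ with
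\[
\Pi(t)\cap\co\{p(s):s\ne t\}=\emptyset .
\]
\item Maximal extraction holds if and only if for each $t$,
\[
\Pi(t)\not\subseteq\co\{\pi(s):s\ne t,\ s\text{ precise}\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $v^t$ assign rent 0 to type $t$ and rent 1 to all other types.

(i) Sufficiency is Theorem 2 of LRS. If a menu achieves full extraction for $v^t$, then $\pi\cdot c(t)\le0$ on $\Pi(t)$, while $\pi\cdot c(t)\ge1$ on $\cup_{s\ne t}\Pi(s)$ and hence on its convex hull. This proves necessity.

(ii) The stated condition is equivalent to the following:
\begin{equation}\label{lowest}
\text{for each $t$ there is $z\in\R^S$ with }h_t(z)<h_s(z)\quad\forall s\ne t .
\end{equation}
Indeed, given $p$, strict separation provides $z$ with $h_t(z)<p(s)\cdot z\le h_s(z)$. Given $z$, let $p(s)$ attain $h_s(z)$. Now if \eqref{lowest} holds, set $c(t)=v(t)+\alpha(z-h_t(z))$. Then $h_t(c(t))=v(t)$, and $h_s(c(t))\ge v(s)$ for all $s$ when $\alpha$ is large. Conversely, a menu achieving maxmin extraction for $v^t$ gives \eqref{lowest} with $z=c(t)$.

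(iii) Suppose a menu achieves maximal extraction for $v^t$. Each precise $s\ne t$ has $\pi(s)\cdot c(t)\ge\pi(s)\cdot c(s)=1$. Some belief in $\Pi(t)$ has $\pi\cdot c(t)=0$, so it lies outside the convex hull of these $\pi(s)$.

For sufficiency, fix $v$ and let $K$ be the convex hull of the beliefs of all precise types. These beliefs are convex independent. By (i) applied to the precise types, we can fix contracts for them with
\[
v(s)=\pi(s)\cdot c(s)\le\pi(s)\cdot c(s')\quad\text{for all precise }s,s'.
\]
If there is just one precise type, use a constant contract.

Each remaining set $\Pi(t)$ is not a singleton and is not contained in $K$, so it contains a nondegenerate closed segment $I_t$ disjoint from $K$. Apply Lemma 1 to $K$ and $\cup_tI_t$ to obtain $g$. Choose a point $p(t)\in I_t$ that is neither an endpoint nor the unique minimizer of $g$ on $I_t$. Then $\nabla g(p(t))\cdot(\pi-p(t))$ is positive at one endpoint $\pi$ of $I_t$ and negative at the other.

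Let $M=1+\max_sv(s)$. For $\lambda>0$ the function $F=M-e^{\lambda g}$ is concave. Every affine function on $\Delta(S)$ is the expected cost of a contract, so we can give each imprecise type $t$ the tangent to $F$ at $p(t)$:
\[
\pi\cdot c(t)=M-e^{\lambda g(p(t))}\big[1+\lambda\nabla g(p(t))\cdot(\pi-p(t))\big]\ \ge\ F(\pi).
\]
A precise type $s$ does not gain from this contract, because $F(\pi(s))\ge M-1\ge v(s)$. For imprecise $t$ and $t'$,
\[
p(t)\cdot c(t)=F(p(t))\le p(t)\cdot c(t').
\]
Moreover $F(p(t))\to-\infty$ as $\lambda\to\infty$, while the contracts of precise types are fixed. For large $\lambda$, every type's contract is thus the cheapest in the menu under one of that type's beliefs, and no mixture dominates it. Finally, the expected cost of $c(t)$ tends to $+\infty$ at one endpoint of $I_t$ and to $-\infty$ at the other. For large $\lambda$ it equals $v(t)$ somewhere on $I_t$.
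\end{proof}

The last construction uses one belief to justify the choice of contract and another to equate its cost with the rent. Weak extraction requires one belief to do both. That belief may depend on $v$, however, so weak convex independence is not necessary. For instance, if three types share the same nondegenerate segment of beliefs, no selection is convex independent, yet a single steep contract achieves weak extraction. The exact condition lets the selection depend on a ranking of the types.

\begin{definition}
Beliefs satisfy \emph{ordered convex independence} if for every ranking $r:T\to\{1,\ldots,|T|\}$, ties allowed, and every $\eta>0$, there is a selection $p$ such that for all $t\in T$ and $\mu\in\Delta(T)$,
\[
p(t)=\sum_s\mu_sp(s)\quad\Rightarrow\quad
\sum_{r(s)>r(t)}\mu_s\ \le\ \eta\sum_{r(s)<r(t)}\mu_s .
\]
\end{definition}

\begin{theorem}
Weak extraction holds if and only if beliefs satisfy ordered convex independence.
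\end{theorem}

\begin{proof}
Write $\mu^+$ and $\mu^-$ for the weights on types ranked above and below $t$. Suppose weak extraction holds. Given $r$ and $\eta$, let $v(t)=(1+1/\eta)^{r(t)}$, and take $p$ from Lemma 2(b). If $p(t)=\sum_s\mu_sp(s)$, then
\[
0\ge\sum_s\mu_s(v(s)-v(t))\ge v(t)\,(\mu^+/\eta-\mu^-),
\]
so $\mu^+\le\eta\mu^-$.

Conversely, let $v$ be given. If $v$ is constant, a constant contract suffices. Otherwise rank types by their rents, and let $a$ and $b$ be the smallest and largest positive differences between rents. Take $p$ for $\eta=a/b$. If $p(t)=\sum_s\mu_sp(s)$, then
\[
\sum_s\mu_s(v(s)-v(t))\le b\mu^+-a\mu^-\le0 .
\]
Thus Lemma 2(b) holds.
\end{proof}

The next result shows that the simpler condition of LRS is almost necessary. For $\delta\in(0,1)$ let $\Pi^\delta(t)=(1-\delta)\Pi(t)+\delta\Delta(S)$.

\begin{theorem}
Let $|S|\ge3$. If weak extraction holds for $\{\Pi(t)\}$, then $\{\Pi^\delta(t)\}$ satisfies weak convex independence for every $\delta\in(0,1)$. Consequently, weak extraction and weak convex independence are equivalent outside a nowhere dense set of beliefs.
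\end{theorem}

\begin{proof}
Let $t^*$ be a type holding a belief $\pi^*$ that maximizes the probability of the first state over $\cup_t\Pi(t)$. Give $t^*$ rent 1 and all other types rent 0. Take a menu and selection $p$ achieving weak extraction, and let $K=\co\{p(t):t\in T\}$. For $t\ne t^*$, the expected cost of $c(t)$ is nonnegative on $K$, zero at $p(t)$, and positive at $p(t^*)$. Hence $p(t)$ is not interior to $K$. Neither is $\pi^*$. So every $\Pi(t)$ meets $K$ and contains a point not interior to $K$.

The map $\pi\mapsto(1-\delta)\pi+\delta u$ sends $\Pi(t)$ into the interior $U_t$ of $\Pi^\delta(t)$. Let $K'$ be the image of $K$. Then $U_t$ meets $K'$ and, being open, contains a point outside $K'$. By Lemma 1, one strictly convex function $g$ takes both signs on every $U_t$. Its zeros disconnect $U_t$, which is open, convex, and of dimension at least two, so $U_t$ contains infinitely many zeros. Choose distinct zeros, one from each $U_t$. They are convex independent, because $g$ is negative at any nontrivial mixture of distinct zeros.

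For the last claim, weak convex independence defines an open set of belief profiles on which weak extraction holds. We have shown that every other profile with weak extraction lies on its boundary, and the boundary of an open set is nowhere dense.
\end{proof}

We turn to optimal extraction. Here the designer must choose, for each type, a belief $p(t)$ at which the worst-case cost is attained. Once this selection is fixed, the problem is linear. Let $G(p)\subseteq(\R^S)^T$ be the convex cone of vectors $y$ of the form
\[
y(t)=\sum_s(m_{ts}\pi_{ts}-m_{st}\pi_{st})+\lambda_t(\pi_t-p(t)),
\]
where $m_{ts},\lambda_t\ge0$ and $\pi_{ts},\pi_t\in\Pi(t)$. One can think of $m_{ts}$ as a mass of type $t$ agents with belief $\pi_{ts}$ who take the contract meant for $s$. The last term reflects that $p(t)$ is a worst-case belief.

Call $d\in\R^T$ a \emph{flow}, with $d_t$ the net mass leaving contract $t$. Its \emph{detectability} at $p$ is
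\[
\kappa_p(d)=\dist(A_pd,G(p)),\qquad\text{where }A_pd=(d_tp(t))_{t\in T}.
\]
The flow is \emph{undetectable} at $p$ if $\kappa_p(d)=0$.

\begin{definition}
Beliefs are \emph{balanced} if there is no way to assign to every selection $p$ a unit-length flow $d(p)$, undetectable at $p$, so that 0 lies outside the closed convex hull of the assigned flows.
\end{definition}

With precise types there is only one selection, and balance says that no nonzero flow is undetectable. Say that \emph{virtual optimal extraction} holds if for all $v$ and $\varepsilon>0$, some incentive compatible menu has $v(t)-\varepsilon\le h_t(c(t))\le v(t)$ for all $t$.

\begin{theorem}
\begin{enumerate}[(i)]
\item Optimal extraction holds if and only if for each $v$ there are a selection $p$ and $M\ge0$ with $d\cdot v\le M\kappa_p(d)$ for all flows $d$.
\item Virtual optimal extraction holds if and only if beliefs are balanced.
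\item If every $\Pi(t)$ is a polytope, optimal extraction holds if and only if beliefs are balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C(p)=\{c:y\cdot c\le0\ \ \forall y\in G(p)\}$. Since
\[
y\cdot c=\sum_{t,s}m_{ts}\,\pi_{ts}\cdot(c(t)-c(s))+\sum_t\lambda_t(\pi_t-p(t))\cdot c(t),
\]
$C(p)$ consists of the incentive compatible menus with $h_t(c(t))=p(t)\cdot c(t)$ for all $t$. Let $V(p)$ be the convex cone $\{(p(t)\cdot c(t))_t:c\in C(p)\}$. The set of rents for which optimal extraction can be achieved is $V=\cup_pV(p)$.

(i) If $v\in V(p)$ comes from the menu $c$, then $d\cdot v=A_pd\cdot c\le(A_pd-y)\cdot c$ for all $y\in G(p)$. Thus $d\cdot v\le\|c\|\kappa_p(d)$. Conversely, suppose the stated bound holds. Since $A_p$ is injective, $A_pd\mapsto d\cdot v$ is a linear functional on its range, dominated by the sublinear function $M\dist(\cdot,G(p))$. By the Hahn--Banach theorem it has a dominated extension $y\mapsto y\cdot c$. Then $c\in C(p)$ and $p(t)\cdot c(t)=v(t)$ for all $t$.

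(ii) Virtual optimal extraction means that $V$ is dense in $\R^T$. By the bipolar theorem, $d$ is undetectable at $p$ if and only if $A_pd\cdot c\le0$ on $C(p)$, that is, $d\cdot w\le0$ for all $w\in V(p)$.

Suppose $\dist(v,V)=\delta>0$. For each $p$ let $w$ be the projection of $v$ on the closure of $V(p)$, and set $d(p)=(v-w)/\|v-w\|$. Then $d(p)$ is undetectable at $p$ and $d(p)\cdot v=\|v-w\|\ge\delta$, so beliefs are not balanced. Conversely, if an assignment $d(p)$ violates balance, separation gives $v$ with $d(p)\cdot v\ge1$ for all $p$. Any $w$ with $\|w-v\|<1$ has $d(p)\cdot w>0$ for all $p$, so it lies outside $V$.

(iii) Worst-case costs are attained at vertices, so $V$ is the union of $V(p)$ over the finitely many selections of vertices. Each of these cones is polyhedral. Hence $V$ is closed, and (ii) applies.
\end{proof}

Part (iii) does not extend to all convex sets. Let $|S|=|T|=3$, and take the planar convex bodies with support functions
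\[
R,\qquad R+(1-\cos\theta)\cos\theta,\qquad R+(1-\cos\theta)\sin\theta
\]
for large $R$. Scale them by a common small factor and place them in $\Delta(S)$ with the origin at $u$. They share an interior point, so only one contract can be offered. The attainable differences $(v(2)-v(1),v(3)-v(1))$ are the nonnegative multiples of $(1-\cos\theta)(\cos\theta,\sin\theta)$. These fill the plane except for one open ray.

\section{Complexity of Extraction}

The conditions in Theorems 2 and 4 are more involved than convex independence. We now show that this reflects the problems themselves. In this section the sets $S$ and $T$ are part of the input, and each $\Pi(t)$ is the convex hull of a list of rational beliefs.

We use the following problem, which is $\PiTwo$-complete (Stockmeyer (1976), Wrathall (1976)). A formula is a conjunction of clauses, each a disjunction of three literals, and its variables $X_1,\ldots,X_n$ are divided into universal and existential ones. Call the formula \emph{true} if every assignment to the universal variables extends to a satisfying assignment. The problem is to decide whether a formula is true. With no universal variables it is 3SAT. We may assume that there are at least two clauses and that each involves three distinct variables.

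\begin{theorem}
\begin{enumerate}[(i)]
\item Full and maximal extraction can be decided in polynomial time.
\item Deciding maxmin extraction is $\mathsf{NP}$-complete.
\item Deciding optimal extraction is $\PiTwo$-complete, even if all belief sets share an interior point.
\item Deciding weak extraction is $\PiTwo$-hard, even if all belief sets are points, segments, or triangles.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The conditions in Theorem 1(i) and (iii) can be checked by polynomially many linear programs.

For (ii) and (iii) we use a common encoding. Suppose that $g_t(y)=\max_{a\in B_t}a\cdot y$ for $y\in\R^k$, where each vector in the finite set $B_t$ has entries in $\{0,\pm1\}$, at most two of them nonzero. Let $S=\{0,\ldots,k\}$, $\beta=1/(4|S|)$, and $\hat a=(-\sum_ia_i,a)\in\R^S$. Both $u+\beta\hat a$ and $u-\beta\hat a$ are strictly positive beliefs. Therefore $u$ is interior to each of the polytopes
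\[
\Pi(t)=\tfrac12\co\{u+\beta\hat a:a\in B_t\}+\tfrac12\Delta(S),
\]
and $\Pi(t)$ is generated by $|B_t||S|$ points. Writing $y_i=c_i-c_0$,
\[
h_t(c)=\tfrac12\big(u\cdot c+\max_ic_i\big)+\tfrac\beta2\,g_t(y).
\]
The first term is common to all types. So condition \eqref{lowest} can be checked with $g_t$ in place of $h_t$. Also, since only one contract can be offered, optimal extraction holds if and only if every $w\in\R^T$ equals $(g_t(y))_t$ for some $y$, up to an additive constant.

In both reductions $y$ has a coordinate $x_i$ for each variable. For a literal $\ell$, let $\ell(x)=x_i$ if $\ell=X_i$ and $\ell(x)=-x_i$ if $\ell=\neg X_i$. The assignment \emph{induced} by $x$ makes $X_i$ true exactly when $x_i>0$. It satisfies every literal with $\ell(x)>0$.

(ii) The proof of Theorem 1(ii) shows that the selections there can be taken from the listed beliefs, so the problem is in $\mathsf{NP}$. Given a 3SAT formula with clauses $C_j$, $j\ge1$, add a coordinate $e_j$ for each clause, and define types by
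\[
g_0=\max_je_j,\qquad g_j=e_j+\max_{\ell\in C_j}\ell(x).
\]
The function $g_j$ is strictly smallest when $e_j=-1$ and all other coordinates vanish. If $g_0$ is strictly smallest at some point, each clause has a literal with $\ell(x)>0$, so the formula is satisfiable. Conversely, a satisfying assignment coded by $x_i=\pm1$, with $e=0$, makes $g_0$ strictly smallest. Thus \eqref{lowest} is equivalent to satisfiability.

(iii) For each universal variable add coordinates $a_i,b_i$ and types $i^+,i^-$. For each clause add coordinates $e_j,f_j$ and types $j,j'$. Set
\begin{align*}
g_{i^+}&=\max(a_i,b_i+x_i), & g_j&=e_j+\max_{\ell\in C_j}\ell(x),\\
g_{i^-}&=\max(a_i,b_i-x_i), & g_{j'}&=\max(e_j,f_j).
\end{align*}
Suppose the formula is true, and let $w$ be given. Make a universal $X_i$ true exactly when $w_{i^+}\ge w_{i^-}$, and extend to a satisfying assignment. Choose $L>\max_tw_t-\min_tw_t$. Let $x_i=L$ for true variables and $x_i=-L$ for false ones, and put
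\[
a_i=\min(w_{i^+},w_{i^-}),\quad b_i=\max(w_{i^+},w_{i^-})-L,\quad e_j=w_j-L,\quad f_j=w_{j'} .
\]
Then $g_t(y)=w_t$ for all $t$, so optimal extraction holds.

Conversely, suppose optimal extraction holds, and fix an assignment to the universal variables. There is then a point $y$ with $g_j>g_{j'}$ for all clauses, $g_{i^+}>g_{i^-}$ for true universal variables, and $g_{i^+}<g_{i^-}$ for false ones. The last two inequalities force $x_i>0$ and $x_i<0$, respectively. The first forces $\ell(x)>0$ for some $\ell\in C_j$. So $x$ induces a satisfying extension.

For membership in $\PiTwo$, we use Theorem 10.2 of Schrijver (1986). It says that a rational polyhedron in $\R^n$ described by inequalities of encoding size at most $N$ each is generated by points and rays of size at most $4n^2N$ each, and conversely. Apply this to $C(p)$ and then to its image $V(p)$. For each selection $p$ of listed beliefs, it follows that $V(p)$ is described by inequalities $d\cdot w\le0$, each of polynomial size. If some $v$ lies outside $V$, choose for each $p$ one such inequality $d(p)$ that $v$ violates. The system $d(p)\cdot w\ge1$, over all these $p$, is feasible. By the same theorem it has a solution of polynomial size, which also lies outside $V$. Hence optimal extraction holds if and only if for every $v$ of polynomial size there is a selection of listed beliefs with $v\in V(p)$. The last condition is a linear program.

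(iv) Give each variable $X_i$ three states of its own. Write $(\xi,\zeta)_i$ for the belief assigning them probabilities $(3+\xi)/9$, $(3+\zeta)/9$, and $(3-\xi-\zeta)/9$. Associate beliefs with literals by
\[
q(X_i)=(\tfrac12,0)_i,\qquad q(\neg X_i)=(-\tfrac12,0)_i .
\]
The types are as follows.
\begin{itemize}
\item Each variable has two precise types, with beliefs $(\pm1,-1)_i$, and a \emph{switch} type, whose beliefs are the segment from $(-2,1)_i$ to $(2,1)_i$.
\item Each literal $\ell$ of a universal variable $X_i$ has a type $t_\ell$, whose beliefs are the segment from $(0,0)_i$ to $q(\ell)$.
\item Each clause $C_j$ has a type with beliefs $\co\{q(\ell):\ell\in C_j\}$.
\end{itemize}
Suppose the switch selects $(\xi_i,1)_i$. The triangle formed by this belief and the two precise beliefs meets the line $\zeta=0$ in the interval $[(\xi_i-1)/2,(\xi_i+1)/2]$. It therefore contains $q(X_i)$ if $\xi_i\ge0$, and contains $q(\neg X_i)$ if $\xi_i\le0$.

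Suppose weak extraction holds, and fix an assignment $\sigma$ to the universal variables. Give rent 0 to the clause types and to the types $t_\ell$ with $\ell$ true under $\sigma$. Give rent 1 to all others. Take $p$ from Lemma 2(b), and let $K=\co\{p(s):v(s)=1\}$. Since $\phi_p\ge1$ on $K$, no type with rent 0 has its belief set inside $K$.

Let $\tau$ be the assignment making $X_i$ true exactly when $\xi_i<0$. Then $q(\ell)\in K$ whenever $\ell$ is false under $\tau$, so $\tau$ satisfies every clause. If a literal $\ell$ were true under $\sigma$ and false under $\tau$, then $K$ would contain $q(\ell)$ and $p(t_{\neg\ell})$. The segment between these points contains $\Pi(t_\ell)$, a contradiction. Thus $\tau$ extends $\sigma$, and the formula is true.

Conversely, suppose the formula is true, and let $v$ be given. Assign the universal variables so that each true literal $\ell$ has $v(t_\ell)\le v(t_{\neg\ell})$, and extend to a satisfying assignment. We verify Lemma 2(c). Let $p$ select the center of each clause triangle. If $X_i$ is true, let its switch select $(-2,1)_i$. If $X_i$ is also universal, let $t_{X_i}$ select $(0,0)_i$ and $t_{\neg X_i}$ select $(-\frac12,0)_i$. If $X_i$ is false, use the mirror image of these choices.

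Consider a true $X_i$; the other case is symmetric. The selected belief of each clause type puts weight on the states of three different variables. A mixture supported on the states of $X_i$ can therefore involve only
\[
(-1,-1)_i,\quad(1,-1)_i,\quad(-2,1)_i,\quad(0,0)_i,\quad(-\tfrac12,0)_i,
\]
where the last two are present only for a universal variable. All these points have $\xi+\zeta\le0$, so $\phi_p(q(X_i))=-\infty$. Each point other than $(-\frac12,0)_i$ is a vertex of their convex hull, so $\phi_p$ there equals the rent of the one type selecting it.

Now for each clause type let $p'$ select $q(\ell)$ for a true literal $\ell$ of the clause. For each false literal $\ell$ of a universal $X_i$, let $p'(t_\ell)=(0,0)_i$, where $\phi_p$ equals $v(t_{\neg\ell})\le v(t_\ell)$. For all other types let $p'=p$. Then $\phi_p(p'(t))\le v(t)$ for all $t$.
\end{proof}

\section{Genericity of Extraction}

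LRS show that for $|S|\ge|T|$, each of full, optimal, and maxmin extraction holds on one open set of beliefs and fails on another. The characterizations let us treat all five notions and all sizes of $S$ and $T$. Open sets below are nonempty.

\begin{theorem}
\begin{enumerate}[(i)]
\item Maximal extraction holds on an open dense set.
\item If $|T|\le|S|$, weak extraction holds on an open dense set. Otherwise it holds on an open set and fails on an open set.
\item If $|S|=2<|T|$, full, optimal, and maxmin extraction never hold. Otherwise each holds on an open set and fails on an open set.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Profiles with no precise type form an open dense set, and Theorem 1(iii) applies to them.

(ii) If $|T|\le|S|$, profiles with a linearly independent selection form an open dense set, and they satisfy weak convex independence. Now let $|T|>|S|$. If every $\Pi(t)$ is close to $\Delta(S)$, then for each type the probability of the first state ranges over an interval containing $[1/3,2/3]$. A single steep contract then achieves weak extraction. Suppose instead that $|S|$ types have beliefs close to the respective vertices of $\Delta(S)$, and another type $t$ has beliefs close to $u$. In every selection, $p(t)$ is a mixture of the other selected beliefs, so Lemma 2(b) fails for $v^t$.

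(iii) If $|S|=2$, there are only two nonconstant vectors $z$ up to positive scaling and addition of constants. So \eqref{lowest} fails when $|T|>2$. In all other cases there are convex independent precise beliefs, namely two distinct points or $|T|$ distinct points on a circle, and convex independence is an open condition. The condition that $\Pi(s)$ lie in the interior of $\Pi(t)$ for some $s\ne t$ is also open. It implies $h_s\le h_t$, which violates \eqref{lowest}. The claims now follow from Theorem 1 and \eqref{chain}.
\end{proof}

\section{Discussion and Extensions}

Theorem 1(i) has a counterpart in the setting of McAfee and Reny (1992). Let $S$ and $T$ be compact metric spaces, let each $\Pi(t)$ be a nonempty, convex, weak-$^*$ closed set of Borel probability measures on $S$, and let contracts belong to $C(S)$. We impose no restriction on how $\Pi(t)$ varies with $t$. Say that \emph{virtual extraction} holds if for every continuous $v$ and $\varepsilon>0$ there is a menu, possibly infinite, such that for each $t$,
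\[
h_t(c(t))=v(t)\quad\text{and}\quad v(s)-\pi\cdot c(t)\le\varepsilon\quad\forall s\ne t,\ \forall\pi\in\Pi(s).
\]
Let $\Gamma_t$ be the closure of $\{(s,\pi):s\ne t,\ \pi\in\Pi(s)\}$ in $T\times\Delta(S)$. For $\mu\in\Delta(\Gamma_t)$, let $\bar\mu=\int\pi\,d\mu$ be the average belief.

\begin{theorem}
Virtual extraction holds if and only if, for each $t$, every $\mu\in\Delta(\Gamma_t)$ with $\bar\mu\in\Pi(t)$ is concentrated on $\{t\}\times\Delta(S)$.
\end{theorem}

\begin{proof}
For necessity, take $v(s)=\dist(s,t)$ and any $\varepsilon>0$. By continuity, $v(s)\le\pi\cdot c(t)+\varepsilon$ throughout $\Gamma_t$. If $\bar\mu\in\Pi(t)$, integrating gives $\int v\,d\mu\le h_t(c(t))+\varepsilon=\varepsilon$. Hence $\int v\,d\mu=0$, as required.

For sufficiency, fix $v$, $\varepsilon$, and $t$. For $(\mu,\pi_0)\in\Delta(\Gamma_t)\times\Pi(t)$ and $x\in C(S)$, let
\[
J(\mu,\pi_0;x)=\int v(s)\,d\mu-v(t)+(\pi_0-\bar\mu)\cdot x .
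\]
This function is affine and continuous in $(\mu,\pi_0)$, which ranges over a compact convex set, and is affine and continuous in $x$. The minimax theorem of Sion (1958) therefore gives $\inf_x\max_{\mu,\pi_0}J=\sup_{\mu,\pi_0}\inf_xJ$. If $\bar\mu\ne\pi_0$, then $\inf_xJ=-\infty$. If $\bar\mu=\pi_0$, then $J=0$ by hypothesis. So some $x$ has $J\le\varepsilon$ for all $(\mu,\pi_0)$. Set $c(t)=x+v(t)-h_t(x)$. Taking $\mu$ to be a point mass and $\pi_0$ to attain $h_t(x)$ gives the required inequalities.
\end{proof}

When $T$ is finite, $\Gamma_t$ contains no point with first coordinate $t$, and the condition is convex independence.

Two questions remain open in the finite model. We have proved only a lower bound on the complexity of weak extraction. For belief sets that are not polytopes, our condition for exact optimal extraction still quantifies over rents, while the condition on beliefs alone characterizes virtual optimal extraction.

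\end{document}
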